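\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NE}{\overline{\operatorname{NE}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[ACC for lengths of Fano varieties]{ACC for lengths of Fano varieties with an $\epsilon$-plt blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

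\begin{abstract}
Fujino and Ishitsuka conjectured that the lengths of $\Qq$-factorial Fano varieties of Picard number one satisfy the ACC. We prove this in every dimension, with DCC boundaries, for klt varieties whose smallest log discrepancy is attained by an $\epsilon$-plt blow-up. This includes varieties with klt exceptional singularities. We also show that the lengths of these varieties accumulate only at rational numbers. The conjecture for arbitrary singularities is not proved here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
All varieties in this paper are defined over $\mathbb C$.

Let $X$ be a $\Qq$-factorial projective variety of Picard number one, and $(X,B)$ an lc pair such that $-(K_X+B)$ is ample. The \emph{length} of $(X,B)$ is
$$\ell(X,B):=\min\{-(K_X+B)\cdot C\mid C\subset X\text{ is an irreducible curve}\},$$
and we put $\ell(X):=\ell(X,0)$. The length of a Fano manifold is an integer. Once singularities are allowed, infinitely many lengths occur in each dimension $\geq2$. The following conjecture predicts that they behave like lc thresholds.

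\begin{conj}[{\cite[Conjecture 1.3]{FI13}}, see also \cite{May14}; ACC for lengths]\label{conj: acc}
Let $d$ be a positive integer and $\Gamma\subset[0,1]$ a set satisfying the descending chain condition (DCC). Then the lengths of the $d$-dimensional pairs $(X,B)$ as above with coefficients in $\Gamma$ satisfy the ascending chain condition (ACC).
\end{conj}

When $B=0$, Conjecture \ref{conj: acc} was proved for toric varieties by Fujino and Ishitsuka \cite{FI13} and for surfaces by Mayanskiy \cite{May14}. Its analogue for birational extremal rays is false, even for toric varieties \cite{FS17}. Hacon, M\textsuperscript{c}Kernan and Xu \cite{HMX14} proved the ACC for the Fano index. The length is an integer multiple of the Fano index, but this integer is unbounded, so their theorem does not imply the conjecture. For $\epsilon$-lc varieties the integer is bounded by Birkar's theorem \cite{Bir21}. The difficulty therefore lies in varieties with a divisor of very small log discrepancy.

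\medskip
\noindent\textbf{ACC for lengths.} We use a global version of the $\epsilon$-plt blow-ups of Han, Liu and Shokurov \cite{HLS19}. Such a blow-up $Y\to X$ extracts one divisor $S$, called its reduced component, for which $(S,\Diff_S(0))$ is $\epsilon$-klt (Definition \ref{defn: blow-up}). The center of $S$ may have any dimension, and its log discrepancy may be arbitrarily small.

For $d\geq 2$ and $0<\epsilon<1$, let $\cP(d,\epsilon)$ be the class of $d$-dimensional $\Qq$-factorial klt Fano varieties $X$ of Picard number one such that either
\begin{itemize}
\item $X$ is $\epsilon$-lc, or
\item some divisor of smallest log discrepancy over $X$ is the reduced component of an $\epsilon$-plt blow-up of $X$.
\end{itemize}
This class is unbounded. It contains non-toric varieties with non-isolated singularities of arbitrarily large index (Example \ref{ex: hypersurface}).

\begin{thm}\label{thm: acc}
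Let $d\geq2$ be an integer, $0<\epsilon<1$ a real number, and $\Gamma\subset[0,1]$ a DCC set. Then there is an ACC set $\Gamma'$, depending only on $d,\epsilon$ and $\Gamma$, with the following property. Assume that
\begin{itemize}
\item $X\in\cP(d,\epsilon)$,
\item $(X,B)$ is lc and $-(K_X+B)$ is ample, and
\item the coefficients of $B$ belong to $\Gamma$.
\end{itemize}
Then $\ell(X,B)\in\Gamma'$.
\end{thm}

In particular, Conjecture \ref{conj: acc} holds in every dimension for klt varieties whose non-canonical points are exceptional singularities (Corollary \ref{cor: exceptional}).

\medskip
\noindent\textbf{Accumulation points.} Without a boundary we can say more.

\begin{thm}\label{thm: accumulation}
Let $d\geq2$ be an integer, and $0<\epsilon<1$ and $c>0$ real numbers. Then
$$\{\ell(X)\mid X\in\cP(d,\epsilon)\}\cap[c,+\infty)$$
has only finitely many accumulation points, and all of them are rational.
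\end{thm}

\noindent\textbf{Fano varieties without short curves.} Both theorems follow from a structure theorem. It says that a variety in $\cP(d,\epsilon)$ which is very singular and has no short curves resembles $\Pp(1,\dots,1,k)$: after the blow-up, it is a Mori fiber space.

\begin{thm}\label{thm: structure}
Let $d\geq2$ be an integer, and $0<\epsilon<1$ and $c>0$ real numbers. Then there are a real number $\delta>0$, a positive integer $m$ and a finite set $\Lambda\subset\Qq_{>0}$, depending only on $d,\epsilon$ and $c$, with the following property. Assume that
\begin{itemize}
\item $X$ is a $\Qq$-factorial klt Fano variety of dimension $d$ with $\rho(X)=1$,
\item $\ell(X)\geq c$, and
\item $f:Y\to X$ is an $\epsilon$-plt blow-up whose reduced component has log discrepancy $a<\delta$.
\end{itemize}
Then
\begin{enumerate}
\item the second extremal contraction of $Y$ is a Mori fiber space,
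\item there are an ample Cartier divisor $L$ and a rational curve $C_X$ on $X$ such that $L\cdot C_X\leq m$, and
\item $-K_X\equiv\frac{\lambda+a}{p}L$ for some $\lambda\in\Lambda$ and some positive integer $p\leq m$.
\end{enumerate}
\end{thm}

\begin{rem}
We do not prove Conjecture \ref{conj: acc} in full. The $\epsilon$-plt assumption is what makes the reduced component bounded, and we do not know how to remove it. For fixed $\epsilon$, the class $\cP(d,\epsilon)$ does not contain all toric varieties or all surfaces, so our results do not subsume \cite{FI13,May14}.
\end{rem}

\noindent\textit{Structure of the paper.} Section 2 outlines the argument. Section 3 fixes notation and states the results that we quote. In Section 4 we approximate real divisors by Cartier divisors on bounded log Fano pairs. In Section 5 we extend morphisms from a plt divisor to the ambient variety. Section 6 contains the proofs of Theorems \ref{thm: acc}, \ref{thm: accumulation} and \ref{thm: structure}, and Section 7 gives an application and two examples.

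\section{Sketch of the proofs}

\noindent\textit{Sketch of the proof of Theorem \ref{thm: structure}.} Let $S$ be the reduced component of $f$. As $X$ has no short curves, $A:=-f^*K_X-tS$ is ample for some $t>0$ depending only on $d$ and $c$. If $a<t$, then $-(K_Y+S)$ is ample as well, and so $S$ is bounded. The conormal class $-S|_S$ is not bounded, but $\Theta:=-aS|_S$ has bounded size.

By Dirichlet's theorem, a bounded multiple of $\Theta$ is close to a Cartier divisor $H$ on $S$. Since $\Theta$ is almost nef and $H$ has integer degrees, $H$ is nef, and it defines a non-constant morphism $S\to T$. The class $A|_S$ contains roughly $t/a$ copies of $\Theta$, hence a large multiple of $H$. This forces the $(-S)$-MMP on $Y$ to preserve the morphism $S\to T$. At the end of the MMP this morphism extends to the whole variety, and a count of Picard numbers shows that the MMP had no birational steps. Thus $H$ extends to $Y$, and a suitable combination of $S$ and $H$ descends to the required divisor $L$ on $X$.

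\medskip
\noindent\textit{Sketch of the proof of Theorem \ref{thm: acc}.} In an increasing sequence the lengths are bounded from below. Theorem \ref{thm: structure} and Birkar's theorem then bound the ratio of the length to the Fano index, and we apply \cite{HMX14}.

\medskip
Several ingredients come from earlier work. Controlling an unbounded singularity through its bounded reduced component is the method of \cite{HLS19}, where Diophantine approximation is also used to pass from real to integral data. It is a well-known consequence of Kawamata's bound \cite{Kaw91} that an MMP containing a large multiple of a nef Cartier divisor is trivial on that divisor. We apply this after adjunction, to a divisor which at first is defined only on $S$. For Fano manifolds, the study of extremal rays that are positive on a given divisor appears in \cite{BCW02}.

\section{Preliminaries}

\subsection{Pairs and blow-ups}
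Our notation follows \cite{KM98}, except that $a(F,X,B)$ denotes the \emph{log} discrepancy of a prime divisor $F$ over $X$. We write $a(F,X):=a(F,X,0)$. A pair is $\epsilon$-lc (resp. $\epsilon$-klt) if all its log discrepancies are $\geq\epsilon$ (resp. $>\epsilon$). Curves are irreducible and projective.

\begin{defn}[{cf. \cite[Definition 3.11]{HLS19}}]\label{defn: blow-up}
Let $X$ be a klt variety and $0<\epsilon<1$. An \emph{$\epsilon$-plt blow-up} of $X$ is a projective birational morphism $f:Y\to X$ from a normal variety, whose exceptional locus is a prime divisor $S$, such that
\begin{itemize}
\item $-S$ is $\Qq$-Cartier and ample over $X$, and
\item $(Y,S)$ is plt and $(S,\Diff_S(0))$ is $\epsilon$-klt.
\end{itemize}
We call $S$ the \emph{reduced component} of $f$.
\end{defn}

If $X$ is $\Qq$-factorial and projective, then every Weil divisor $D$ on $Y$ differs from $f^*f_*D$ by a multiple of $S$. Hence $Y$ is $\Qq$-factorial and $\rho(Y)=\rho(X)+1$.

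\begin{thm}[{\cite[Theorem 3.10 and Theorem A.1]{HLS19}}]\label{thm: plt index}
Let $(Y,S)$ be a plt pair such that $S$ is a $\Qq$-Cartier prime divisor and $(S,\Diff_S(0))$ is $\epsilon$-klt. Let $r_0:=\lfloor1/\epsilon\rfloor!$. Then
\begin{enumerate}
\item $r_0\Diff_S(0)$ and $r_0S|_S$ are Weil divisors on $S$, and
\item at every point of $S$, the Cartier index of $S$ on $Y$ equals the Cartier index of $S|_S$ on $S$.
\end{enumerate}
\end{thm}

Part (2) is due to Yuchen Liu.

\subsection{Extremal rays}
We use the basepoint-free and contraction theorems, inversion of adjunction \cite[Theorems 3.3, 3.7 and 5.50]{KM98}, and the following form of the cone theorem.

\begin{thm}[{\cite{Kaw91}, \cite[Theorem 3.25]{KM98}}]\label{thm: cone}
Let $(V,\Delta)$ be a klt pair and $V\to W$ a projective morphism. Every $(K_V+\Delta)$-negative extremal ray of $\NE(V/W)$ is spanned by a rational curve $C$ with $-(K_V+\Delta)\cdot C\leq2\dim V$. If $-(K_V+\Delta)$ is ample over $W$, then finitely many such curves generate $\NE(V/W)$.
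\end{thm}

\begin{thm}[{\cite[Corollary 1.10]{HMX14}}]\label{thm: fano index}
Fix a positive integer $d$ and a DCC set $\Gamma\subset[0,1]$. For a projective lc pair $(X,B)$ with $-(K_X+B)$ ample, let $q(X,B)$ be the largest real number $q$ such that $-(K_X+B)\sim_{\Rr}qL$ for a Cartier divisor $L$. Then the numbers $q(X,B)$, where $\dim X=d$ and the coefficients of $B$ belong to $\Gamma$, satisfy the ACC.
\end{thm}

\subsection{Bounded families}

\begin{thm}[{\cite[Theorem 1.1]{Bir21}; see also \cite[Lemma 3.25]{HLS19}}]\label{thm: bab}
Fix a positive integer $e$ and a real number $\epsilon>0$. The projective varieties $V$ of dimension $e$ which carry an $\epsilon$-lc pair $(V,\Delta)$ with $-(K_V+\Delta)$ ample form a bounded family. Moreover, the volumes $(-(K_V+\Delta))^e$ are bounded from above.
\end{thm}

\begin{thm}[\cite{HJ25}]\label{thm: total index}
For every bounded family of projective varieties of klt type there is a positive integer $r_1$ such that $r_1D$ is Cartier for every $\Qq$-Cartier Weil divisor $D$ on every member of the family.
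\end{thm}

\begin{lem}\label{lem: mild}
Let $d$ be a positive integer and $\eta>0$. There is a positive integer $r'$ such that, for every $\eta$-lc Fano variety $X$ of dimension $d$, the divisor $-r'K_X$ is Cartier and has degree at most $2dr'$ on some curve.
\end{lem}
\begin{proof}
Combine Theorems \ref{thm: bab}, \ref{thm: total index} and \ref{thm: cone}.
\end{proof}

\section{Approximation by Cartier divisors}

In this section we fix $d\geq2$ and $0<\epsilon<1$, and put $r_0:=\lfloor1/\epsilon\rfloor!$. Let $\mathcal F$ be the class of projective $\epsilon$-klt pairs $(S,B_S)$ of dimension $d-1$ such that $r_0B_S$ is a Weil divisor and
$$G_S:=-(K_S+B_S)$$
is ample. By Theorems \ref{thm: bab} and \ref{thm: total index}, there is a positive integer $r=r(d,\epsilon)$ with the following property:
\begin{equation}\label{eq: r}
\text{if $D$ is $\Qq$-Cartier on $S$ and $r_0D$ is Weil, then $rD$ is Cartier.}
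\end{equation}
In particular, $rG_S$ is Cartier.

\begin{lem}\label{lem: basis}
There is a positive integer $b$, depending only on $d$ and $\epsilon$, with the following property. For every $(S,B_S)\in\mathcal F$ there are Cartier divisors $D_1,\dots,D_\rho$ on $S$, with $\rho\leq b$, which span $N^1(S)_{\Rr}$ and satisfy
$$|D_j\cdot C|\leq b\,G_S\cdot C$$
for every $j$ and every curve $C\subset S$.
\end{lem}

\begin{proof}
By \cite[Theorem 1.1 and Lemma 1.2]{Kol93}, $eG_S$ is very ample for some $e=e(d,\epsilon)$. Its degree is bounded by Theorem \ref{thm: bab}. Thus there are a flat projective morphism $\pi:\cS\to U$ of schemes of finite type, a $\pi$-ample line bundle $\mathcal G$, and a set $\Sigma\subset U$ of closed points, such that the polarized varieties $(S,eG_S)$ are the fibers of $(\cS,\mathcal G)$ over $\Sigma$. By Noetherian induction, we may assume that $U$ is a smooth variety in which $\Sigma$ is dense. We may also shrink $U$ and replace it by a connected finite \'etale cover.

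The fibers over $\Sigma$ satisfy $H^1(\Oo)=H^2(\Oo)=0$ by Kawamata--Viehweg vanishing. After shrinking $U$ this holds for all fibers, so that
$$c_1:\Pic(\cS_u)\to H^2(\cS_u,\Zz)$$
is an isomorphism for every closed point $u\in U$. We may also assume that $\pi$ is topologically locally trivial \cite[Corollaire 5.1]{Ver76}.

The geometric generic fiber of $\pi$ is isomorphic, as a scheme, to a very general closed fiber. Choose line bundles on it which form a basis of its Picard group tensored with $\Qq$. After shrinking $U$ and passing to a cover, they extend to line bundles $\mathcal D_1,\dots,\mathcal D_\rho$ on $\cS$, which restrict to a basis of $\Pic(\cS_u)\otimes\Qq$ for very general $u$. Their Chern classes are sections of the local system $R^2\pi_*\Qq$. They form a basis at one point, hence at every point. Therefore the $\mathcal D_j$ span $N^1(\cS_u)_{\Rr}$ for every $u$.

Finally, choose $b_0$ such that all the line bundles $\mathcal G^{\otimes b_0}\otimes\mathcal D_j^{\pm1}$ are $\pi$-ample. Any $b\geq\max\{\rho,eb_0\}$ works over $U$.
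\end{proof}

\begin{prop}\label{prop: approximation}
There is a positive integer $N$, depending only on $d$ and $\epsilon$, with the following property. Let $(S,B_S)\in\mathcal F$, and let $\Theta$ be an $\Rr$-Cartier $\Rr$-divisor on $S$. Then there are a positive integer $n\leq N$ divisible by $r$ and a Cartier divisor $H$ on $S$ such that
$$|(H-n\Theta)\cdot C|\leq\frac1{8d}\,G_S\cdot C$$
for every curve $C\subset S$.
\end{prop}

\begin{proof}
With the notation of Lemma \ref{lem: basis}, write $\Theta\equiv\sum_j\theta_jD_j$, and let $Q:=8db^2$. Dirichlet's theorem gives a positive integer $n'\leq Q^b$ and integers $h_j$ with $|n'r\theta_j-h_j|\leq1/Q$ for all $j$. Put $n:=n'r$ and $H:=\sum_jh_jD_j$. Then
$$|(H-n\Theta)\cdot C|\leq\frac{\rho b}{Q}\,G_S\cdot C\leq\frac1{8d}\,G_S\cdot C.$$
So we may take $N:=rQ^b$.
\end{proof}

\section{Extending morphisms from a plt divisor}

The result of this section requires no boundedness assumption.

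\begin{prop}\label{prop: extension}
Let $Y$ be a $\Qq$-factorial projective variety of dimension $d\geq2$ with $\rho(Y)=2$, and $S$ a prime divisor such that $(Y,S)$ is plt. Assume that
\begin{enumerate}
\item $A$ is an ample $\Qq$-divisor on $Y$ with $K_Y+S+A\equiv-sS$ for some $s>0$,
\item $h:S\to T$ is a surjective morphism to a projective variety of positive dimension,
\item $H_T$ is an ample Cartier divisor on $T$, and
\item $A|_S-2d\,h^*H_T$ is ample.
\end{enumerate}
Then there are a Mori fiber space $g:Y\to Z$, with $S$ ample over $Z$, and a morphism $\varphi:Z\to T$ such that $h=\varphi\circ g|_S$.
\end{prop}

\begin{proof}
\noindent\textbf{Step 1.} We run an MMP. For a small rational number $\eta>0$, the pair $(Y,(1-\eta)S)$ is klt and $A+\eta S$ is ample. So $K_Y+S+A$ is $\Qq$-linearly equivalent to the log canonical divisor of a klt pair. It is not pseudo-effective by (1). By \cite[Corollary 1.3.3]{BCHM10}, there is a $(K_Y+S+A)$-MMP
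$$Y=Y_0\dashrightarrow Y_1\dashrightarrow\cdots\dashrightarrow Y_k$$
which ends with a Mori fiber space. For $0\leq i\leq k$, let $g_i:Y_i\to Z_i$ be the extremal contraction at the $i$-th step, and $S_i$ the strict transform of $S$. Thus $g_k$ is the Mori fiber space. By (1), $S_i$ is ample over $Z_i$. In particular, no step contracts $S_i$.

The pairs $(Y_i,S_i)$ are plt, because $(Y,S+A')$ is plt for a general effective $A'\sim_{\Qq}A$. Hence each $S_i$ is normal. Let $h_i:S_i\dashrightarrow T$ be the map induced by $h$, and $U_i\subset S_i$ the dense open set along which $Y_i\dashrightarrow Y$ is a local isomorphism.

\medskip
\noindent\textbf{Step 2.} We choose a boundary adapted to $h$. Take general effective $\Qq$-divisors with small coefficients
$$D_T\sim_{\Qq}2dH_T\quad\text{and}\quad D'\sim_{\Qq}A|_S-2d\,h^*H_T,$$
and put $D_S:=D'+h^*D_T$. Then $(S,\Diff_S(0)+D_S)$ is klt. Only finitely many prime divisors of $S_i$ lie outside $U_i$, and $h_i$ is defined at their generic points. We may therefore assume that, for every $i$, the support of $D_T$ contains the image of none of them.

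Let $e\geq2$ be sufficiently large and divisible. Then $eA$ is Cartier, $eD_S\in|eA|_S|$, the map $H^0(Y,eA)\to H^0(S,eA|_S)$ is surjective, and $\mathcal I_S\otimes\Oo_Y(eA)$ is globally generated. Let $eD$ be the divisor of a general lift to $Y$ of a section defining $eD_S$. Then $D\sim_{\Qq}A$ and $D|_S=D_S$. The pair $(Y,S+D)$ is plt near $S$ by inversion of adjunction, and it is klt away from $S$ by Bertini's theorem.

The MMP of Step 1 is a $(K_Y+S+D)$-MMP. So $(Y_i,S_i+D_i)$ is plt, where $D_i$ is the strict transform of $D$. Put $\Phi_i:=\Diff_{S_i}(D_i)$. Then $(S_i,\Phi_i)$ is klt, and $-(K_{S_i}+\Phi_i)$ is ample over $Z_i$.

\medskip
\noindent\textbf{Step 3.} Suppose that $h_i$ is a morphism. We show that it contracts every curve of $S_i$ that is contracted by $g_i$.

On $U_i$ we have $\Phi_i\geq h_i^*D_T$, since $\Phi_0\geq h^*D_T$. By the choice of $D_T$, every component of $h_i^*D_T$ meets $U_i$. Hence
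$$\Psi_i:=\Phi_i-h_i^*D_T\geq0,$$
and $(S_i,\Psi_i)$ is klt. Moreover,
$$-(K_{S_i}+\Psi_i)\equiv-(K_{S_i}+\Phi_i)+2d\,h_i^*H_T$$
is ample over $Z_i$. By Theorem \ref{thm: cone}, $\NE(S_i/Z_i)$ is generated by curves $C$ satisfying
$$0\leq 2d\,h_i^*H_T\cdot C<-(K_{S_i}+\Psi_i)\cdot C\leq2(d-1).$$
Since $h_i^*H_T\cdot C$ is an integer, it is zero. This proves the assertion.

\medskip
\noindent\textbf{Step 4.} We show by induction that every $h_i$ is a morphism. This is true for $i=0$. Suppose that it holds for $i$, and let $S_i\to\bar S_i\to Z_i$ be the Stein factorization of $g_i|_{S_i}$. By Step 3 and the rigidity lemma, $h_i$ factors through $\bar S_i$.

If $i<k$, then $\bar S_i$ is the normalization of $g_i(S_i)$. The normal variety $S_{i+1}$ also has a birational morphism to $g_i(S_i)$, and this factors through $\bar S_i$. So $h_{i+1}$ is a morphism. It contracts every curve of $S_{i+1}$ whose image in $Z_i$ is a point.

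\medskip
\noindent\textbf{Step 5.} We show that $k=0$. The divisor $S_k$ is ample over $Z_k$, so it dominates $Z_k$. It is the non-klt locus of $(Y_k,S_k+D_k)$, and $-(K_{Y_k}+S_k+D_k)$ is ample over $Z_k$. By the Koll\'ar--Shokurov connectedness theorem \cite[Theorem 17.4]{Kol92}, the morphism $S_k\to Z_k$ has connected fibers. Thus $\bar S_k=Z_k$, and $h_k=\varphi\circ g_k|_{S_k}$ for a surjective morphism $\varphi:Z_k\to T$.

Since $\dim T>0$, we get $\rho(Y_k)\geq2$. Hence $\rho(Y_k)=2$, and every birational step of the MMP is a flip. Suppose that $k>0$, and let $C^+\subset Y_k$ be a flipped curve of the last flip. Then $S_k\cdot C^+<0$, so $C^+\subset S_k$. By Step 4, $h_k$ contracts $C^+$.

Let $C$ be a curve in a fiber of $g_k$. As $S_k\cdot C>0>S_k\cdot C^+$, the curves $C$ and $C^+$ span different rays of $\NE(Y_k)$, and so they span $N_1(Y_k)_{\Rr}$. Both are contracted by $\varphi\circ g_k$. It follows that $(\varphi\circ g_k)^*H_T\equiv0$, which contradicts $\dim T>0$. Therefore $k=0$, and we take $g:=g_0$.
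\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{thm: structure}}

\begin{proof}
Decreasing $c$, we may assume that $c$ is rational and $c\leq1$. Let $r$ be as in \eqref{eq: r} and $N$ as in Proposition \ref{prop: approximation}. Define
$$t:=\frac{c}{8d},\qquad\delta:=\frac{t}{4dN+1}.$$
Let $S$ be the reduced component of $f$, so that $0<a=a(S,X)<\delta$. Put
$$M:=-f^*K_X,\qquad G:=-(K_Y+S)=M-aS,\qquad A:=M-tS.$$
We have
\begin{equation}\label{eq: mu}
K_Y+S+A=-(t-a)S\qquad\text{and}\qquad\mu:=\frac{t-a}{a}>4dN.
\end{equation}

\noindent\textbf{Step 1.} We show that $A$ and $G$ are ample.

The variety $Y$ is $\Qq$-factorial and klt, and $\rho(Y)=2$. One extremal ray of $\NE(Y)$ is contracted by $f$. On this ray $M$ is zero and $S$ is negative, so $A$ and $G$ are positive. On the other ray $M$ is positive. So is $S$, because $S$ has positive degree on some curve. Since
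$$-K_Y=M+(1-a)S,$$
the second ray is $K_Y$-negative. By Theorem \ref{thm: cone}, it is spanned by a rational curve $C_Y$ with $-K_Y\cdot C_Y\leq2d$. As $a<\frac12$ and $\ell(X)\geq c$, we obtain
\begin{equation}\label{eq: curve}
0<S\cdot C_Y\leq4d\qquad\text{and}\qquad M\cdot C_Y\geq c.
\end{equation}
Thus $G\cdot C_Y>A\cdot C_Y\geq c/2$, and both divisors are ample by Kleiman's criterion.

\medskip
By Theorem \ref{thm: plt index}(1), the pair $(S,\Diff_S(0))$ now belongs to the class $\mathcal F$ of Section 4, with $G_S=G|_S$. By \eqref{eq: r}, both $rG|_S$ and $rS|_S$ are Cartier. Theorem \ref{thm: plt index}(2) then shows that $rS$ is Cartier on $Y$.

By Theorem \ref{thm: cone}, we may fix a finite set $\mathcal E$ of curves which generate $\NE(S)$ and satisfy
\begin{equation}\label{eq: extremal}
\frac1r\leq G\cdot C\leq2d\qquad\text{for all }C\in\mathcal E.
\end{equation}
The nef divisor $M|_S$ has degree zero on the curves contracted by $f$. Hence there is a curve $R\in\mathcal E$ with $M\cdot R=0$.

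\medskip
\noindent\textbf{Step 2.} We construct a Cartier divisor $H$ on $S$ such that
\begin{equation}\label{eq: H}
H\text{ is nef},\qquad A|_S-2dH\text{ is ample},\qquad1\leq H\cdot R\leq2dN+1.
\end{equation}

Let $\Theta:=-aS|_S=(G-M)|_S$. Then
\begin{equation}\label{eq: A}
A|_S=G|_S+\mu\Theta.
\end{equation}
Apply Proposition \ref{prop: approximation} to $\Theta$. We get an integer $n\leq N$ divisible by $r$ and a Cartier divisor $H$ which, by \eqref{eq: extremal}, satisfy
\begin{equation}\label{eq: quarter}
|H\cdot C-n\,\Theta\cdot C|\leq\frac14\qquad\text{for all }C\in\mathcal E.
\end{equation}

Let $C\in\mathcal E$. Since $A$ is ample, \eqref{eq: A} and \eqref{eq: extremal} give $\Theta\cdot C>-2d/\mu$. By \eqref{eq: mu} and \eqref{eq: quarter},
$$H\cdot C>-\frac14-\frac{2dN}{\mu}>-1.$$
As $H\cdot C$ is an integer, $H$ is nef.

If $H\cdot C=0$, then $(A|_S-2dH)\cdot C=A\cdot C>0$. If $H\cdot C\geq1$, then \eqref{eq: quarter} gives $\Theta\cdot C\geq\frac3{4N}H\cdot C$, and hence
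$$A\cdot C>\mu\,\Theta\cdot C>3d\,H\cdot C.$$
So $A|_S-2dH$ is positive on every curve of $\mathcal E$, and it is ample.

Finally, $\Theta\cdot R=G\cdot R$. Since $r\leq n\leq N$, we have $1\leq n\,\Theta\cdot R\leq2dN$ by \eqref{eq: extremal}. The last assertion of \eqref{eq: H} follows from \eqref{eq: quarter}.

\medskip
\noindent\textbf{Step 3.} We prove (1). By the basepoint-free theorem on the log Fano pair $(S,\Diff_S(0))$, all large multiples of $H$ are free. So $H\sim h^*H_T$ for a contraction $h:S\to T$ and an ample Cartier divisor $H_T$. We have $\dim T>0$ because $H\cdot R>0$.

By \eqref{eq: mu} and \eqref{eq: H}, Proposition \ref{prop: extension} applies. It gives a Mori fiber space $g:Y\to Z$ and a morphism $\varphi:Z\to T$ with $h=\varphi\circ g|_S$. Since $S$ is ample over $Z$, the morphism $g$ contracts the ray spanned by $C_Y$.

\medskip
\noindent\textbf{Step 4.} We prove (2). The divisor $H_Y:=g^*\varphi^*H_T$ is Cartier, $H_Y|_S\sim H$, and $H_Y\cdot C_Y=0$. Put
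$$p:=r\,H\cdot R\qquad\text{and}\qquad L_Y:=pS-(rS\cdot R)\,H_Y.$$
Since $rS$ is Cartier, so is $L_Y$. Moreover, $L_Y\cdot R=0$. The morphism $f$ is the contraction of the ray spanned by $R$, which is negative for the klt pair $(Y,(1-\frac a2)S)$. By the contraction theorem, $L_Y\sim f^*L$ for a Cartier divisor $L$ on $X$. By \eqref{eq: curve},
$$0<L\cdot f_*C_Y=p\,S\cdot C_Y\leq4dp.$$
Since $\rho(X)=1$, the divisor $L$ is ample. By \eqref{eq: H}, assertion (2) holds with $C_X:=f(C_Y)$ and
$$m:=4dr(2dN+1).$$

\medskip
\noindent\textbf{Step 5.} We prove (3). Let $\lambda:=(G\cdot C_Y)/(S\cdot C_Y)$. Then
$$M\cdot C_Y=(\lambda+a)\,S\cdot C_Y=\frac{\lambda+a}{p}\,L_Y\cdot C_Y,$$
so $-K_X\equiv\frac{\lambda+a}pL$, with $p\leq m$. It remains to show that $\lambda$ lies in a fixed finite set. We may compute $\lambda$ on any curve contracted by $g$.

Suppose that $\dim Z=d-1$. A general fiber $C$ is a smooth rational curve contained in the smooth locus of $Y$. Then $S\cdot C$ is a positive integer and $G\cdot C=2-S\cdot C>0$. So $\lambda=1$.

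Suppose that $\dim Z<d-1$. Then $g$ contracts a curve of $S$, and hence some $C\in\mathcal E$. The numbers $rG\cdot C$ and $rS\cdot C$ are positive integers. Since $A\cdot C>0$ and $a<t/2$, we have
$$\frac t2\,S\cdot C<(t-a)\,S\cdot C<G\cdot C\leq2d.$$
So both integers are bounded in terms of $d,\epsilon$ and $c$, and their ratio $\lambda$ has finitely many possible values.
\end{proof}

\subsection{Proofs of Theorem \ref{thm: acc} and Theorem \ref{thm: accumulation}}
Let $X$ be a klt Fano variety with $\rho(X)=1$. Then $\Pic(X)\cong\Zz$. We denote its ample generator by $L_X$, and put
$$k(X):=\min\{L_X\cdot C\mid C\subset X\text{ is a curve}\}.$$

\begin{cor}\label{cor: ratio}
Let $d\geq2$, $0<\epsilon<1$ and $c>0$. There is an integer $k_0=k_0(d,\epsilon,c)$ such that $k(X)\leq k_0$ for every $X\in\cP(d,\epsilon)$ with $\ell(X)\geq c$.
\end{cor}

\begin{proof}
Let $\delta$ and $m$ be as in Theorem \ref{thm: structure}, and $\eta:=\min\{\delta,\epsilon\}$. If $X$ is $\eta$-lc, then $k(X)$ is bounded by Lemma \ref{lem: mild}. Otherwise, by the definition of $\cP(d,\epsilon)$, the variety $X$ has an $\epsilon$-plt blow-up whose reduced component has log discrepancy less than $\eta$. Then $k(X)\leq m$ by Theorem \ref{thm: structure}(2).
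\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: acc}]
Suppose that there are pairs $(X_i,B_i)$ as in the theorem whose lengths are strictly increasing. Put $c:=\ell(X_1,B_1)$. Each $B_i$ is nef, because $X_i$ is $\Qq$-factorial of Picard number one. Hence $\ell(X_i)\geq\ell(X_i,B_i)\geq c$. By Corollary \ref{cor: ratio}, we may pass to a subsequence on which $k(X_i)=k$ is constant. Then
$$q(X_i,B_i)=\frac{\ell(X_i,B_i)}{k}$$
is strictly increasing. This contradicts Theorem \ref{thm: fano index}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: accumulation}]
Let $X_i\in\cP(d,\epsilon)$ be varieties whose lengths are at least $c$, pairwise distinct, and convergent. Let $a_i$ be the smallest log discrepancy of $X_i$. For each $\eta>0$, Lemma \ref{lem: mild} shows that $\eta$-lc varieties have only finitely many lengths. Thus $a_i\to0$, and Theorem \ref{thm: structure} applies to $X_i$ for $i\gg0$. By parts (2) and (3) of that theorem,
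$$\ell(X_i)=\frac{j_i(\lambda_i+a_i)}{p_i}$$
for some $\lambda_i\in\Lambda$ and positive integers $j_i,p_i\leq m$. So the limit belongs to the finite set
\[
\{j\lambda/p\mid\lambda\in\Lambda,\ 1\leq j,p\leq m\}\subset\Qq.\qedhere
\]
\end{proof}

\section{Applications and examples}

\subsection{Exceptional singularities}
A klt germ $X\ni x$ is \emph{exceptional} if, for every $\Rr$-divisor $D\geq0$ such that $(X,D)$ is lc near $x$, there is at most one exceptional lc place of $(X,D)$ whose center contains $x$ \cite[Definition 3.14]{HLS19}. By \cite[Lemma 3.22]{HLS19}, there is a number $\epsilon_d>0$, depending only on $d\geq2$, with the following property. Every $d$-dimensional klt exceptional germ has a plt blow-up $Y\to X$, with reduced component $S$ over $x$, such that $a(F,Y,S)>\epsilon_d$ for every divisor $F$ exceptional over $Y$ whose center meets $S$.

\begin{cor}\label{cor: exceptional}
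Fix $d\geq2$, a real number $\epsilon_0>0$ and a DCC set $\Gamma\subset[0,1]$. Then Conjecture \ref{conj: acc} holds for the pairs $(X,B)$ such that $X$ is klt and, for every closed point $x\in X$, either $X$ is $\epsilon_0$-lc near $x$ or $X\ni x$ is exceptional.
\end{cor}

\begin{proof}
Let $\epsilon:=\min\{\epsilon_0,\epsilon_d,\frac12\}$. By Theorem \ref{thm: acc}, it is enough to show that $X\in\cP(d,\epsilon)$. Assume that $X$ is not $\epsilon$-lc, and let $F$ be a divisor of smallest log discrepancy. Any closed point $x$ in the center of $F$ is exceptional. Its plt blow-up is an isomorphism away from $x$, so it extends to a morphism $Y\to X$. By adjunction, this is an $\epsilon$-plt blow-up. Let $S$ be its reduced component. If $F\neq S$, then $F$ is exceptional over $Y$ and its center meets $S$. Hence
$$a(F,X)\geq a(F,Y,S)>\epsilon,$$
a contradiction. So $F=S$.
\end{proof}

\subsection{Examples}
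The first example shows that the accumulation points in Theorem \ref{thm: accumulation} do occur.

\begin{ex}\label{ex: hypersurface}
Fix integers $u\geq2$ and $2\leq e\leq v-2$. For $k>u$, let
$$X_k\subset\Pp(\underbrace{1,\dots,1}_{u},\underbrace{k,\dots,k}_{v})$$
be a general hypersurface of degree $ek$. It is a $\Qq$-factorial Fano variety of dimension $d=u+v-2$ and Picard number one. Its singular locus is a smooth hypersurface $W\subset\Pp^{v-1}$ of degree $e$, and the transversal singularity is of type $\frac1k(1,\dots,1)$.

Blowing up $W$ gives a resolution with exceptional divisor $S\cong\Pp^{u-1}\times W$, and $a(S,X_k)=u/k$ is the smallest log discrepancy. So $X_k\in\cP(d,\epsilon)$ for every $\epsilon<1$. We have $\Oo(-K_{X_k})\cong\Oo((v-e)k+u)$. The line bundle $\Oo(k)$ has degree one on the lines of $W$. Therefore
$$\ell(X_k)=v-e+\frac uk.$$
\end{ex}

The second example shows that the assumption $\rho(X)=1$ is needed, even when the reduced component is a fixed smooth variety.

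\begin{ex}
Let $\alpha,\beta$ be integers with $\frac\beta2<\alpha<\beta$. Let $Y$ be the $\Pp^1$-bundle $\Pp(\Oo\oplus\Oo(\alpha,\beta))$ over $\Pp^1\times\Pp^1$, and $S\subset Y$ the section with normal bundle $\Oo(-\alpha,-\beta)$. Let $f:Y\to X$ contract the ruling of $S$ on which $S$ has degree $-\beta$.

Then $X$ is a $\Qq$-factorial toric Fano threefold with $\rho(X)=2$. The morphism $f$ is an $\epsilon$-plt blow-up for every $\epsilon<1$, and $a(S,X)=2/\beta$. The divisor $-f^*K_X$ has degree $1+2/\beta$ on the fibers of the bundle, and degree $2-2\alpha/\beta$ on the other ruling of $S$. So the smallest anticanonical degree of a curve on $X$ is $2-2\alpha/\beta$. This takes every rational value in $(0,1)$.
\end{ex}

\end{document}
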